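\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,slashed,hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\ds}{\slashed{\partial}}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\epsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\bb}{\mathfrak b}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\CL}{CL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\HH}{H}

\begin{document}

\title{The Arnold Conjecture for Non-flat Symplectic Pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
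We extend the hyperk\"ahler Arnold conjecture and its Clifford version, known for flat pencils of symplectic forms, to every pencil that can be deformed to a flat one while keeping the basic energy estimate. Neither the deformation nor the Hamiltonian is assumed to be small. There are always at least $\dim W+1$ weak solutions, where $W$ is the target, and at least the sum of the Betti numbers of $W$ in the non-degenerate case. The solutions are smooth when time is two-dimensional. In each higher dimension they are partially regular, and we give an example where all of them are discontinuous. The proof uses generating functions in which the pencil is deformed gradually as the frequency grows.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

The purpose of this paper is to replace the flatness hypothesis in the hyperk\"ahler Arnold conjecture by a condition that is invariant under deformations.

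The conjecture concerns maps from a closed manifold $M$, thought of as time, to a closed manifold $W$ with a pencil of symplectic forms. It predicts that the topology of $W$ bounds from below the number of null-homotopic solutions of a Dirac type equation with a Hamiltonian term. Hohloch, Noetzel and Salamon, \cite{HNS}, proved the non-degenerate version for $M=\T^3$ or $\SU(2)$ and flat hyperk\"ahler targets. Ginzburg and Hein, \cite{GH1}, added the degenerate version and flat Clifford pencils of any rank. General time manifolds with regular frames are treated in \cite{GH2,Sa}, and related field theories on surfaces in \cite{AF,BF}. In all these existence theorems the target is flat, and so the equation is semilinear. For non-flat targets there are compactness theorems, \cite{AB,Rz,Wa}. When $M=\T^2$ there is also a count of solutions by the Euler characteristic, \cite{Ko}, but it gives no information when $W$ is a torus.

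We call a pencil regular if it satisfies the energy estimate on which the flat theory rests. Regular pencils form an open set, and we prove the conjecture on every connected component of this set that contains a flat pencil. For instance, one of the forms in a flat Clifford pencil can be replaced by an arbitrary K\"ahler form. When $\dim M=2$, the conjecture holds on these components in its classical form. When $\dim M\geq 3$, it holds for partially regular weak solutions, and we show that it is false for smooth ones.

As in \cite{CZ,GH1}, the solutions come from generating functions. However, the equation is now quasilinear, and the high Fourier modes cannot be eliminated by a contraction argument. Instead, we cut the deformation into small steps and carry out each step at its own frequency, with the frequencies far apart. The resulting functional is the original one on low modes and is quadratic on high modes. The main point is that it still satisfies the energy estimate.

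\section{Main Results}
\label{sec:main}

Let $M$ be a closed connected manifold of dimension $m$, with a volume form $\mu$ of total mass one and divergence-free vector fields $v_1,\ldots,v_r$. Let $W$ be a closed connected manifold. By a \emph{pencil} on $W$ we mean an $r$-tuple $\omega=(\omega_1,\ldots,\omega_r)$ of closed two-forms. A pencil is \emph{symplectic} if all non-trivial linear combinations of the forms are symplectic. It is \emph{flat} if the forms are parallel for some flat Riemannian metric on $W$.

Fix auxiliary metrics on $M$ and $W$, and write $\|\cdot\|$ for the $L^2(\mu)$-norm. For $f\colon M\to W$, define the vector field $\ds_\omega f$ along $f$ by
$$
\langle \ds_\omega f,\,\cdot\,\rangle=\sum_l\omega_l(L_{v_l}f,\,\cdot\,).
$$
Given a smooth Hamiltonian $H\colon M\times W\to\R$, we look for null-homotopic solutions of the equation
\begin{equation}
\label{eq:main}
\ds_\omega f=\nabla H(f),
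\end{equation}
which does not depend on the metrics. When $W$ is aspherical, these are the critical points of the action functional of \cite{HNS,GH1}:
$$
\A_{\omega,H}(f)=\A_\omega(f)-\int_M H(f)\mu,\qquad
\A_\omega(f)=-\sum_l\int_{[0,1]\times M}F^*\omega_l\wedge i_{v_l}\mu .
$$
Here $F$ is a homotopy from a constant map to $f$, and the $L^2$-gradient of $\A_\omega$ is~$\ds_\omega$.

We say that $\omega$ is \emph{regular} if, for some $c>0$,
\begin{equation}
\label{eq:reg}
c\|df\|\leq\|\ds_\omega f\|\quad\text{for all smooth null-homotopic } f\colon M\to W.
\end{equation}
The best constant $c$ depends continuously on $\omega$ in the $C^0$-topology. Hence regular pencils form an open subset of the vector space of all pencils. A regular pencil is \emph{admissible} if its connected component in this subset contains a flat pencil.

In what follows, the torus $M=\T^r=\R^r/\Z^r$ always carries the standard volume form and the coordinate vector fields $v_l=\partial_l$.

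\begin{Example}[Flat pencils]
\label{ex:flat}
For a flat pencil, $\ds_\omega$ lifts to a linear operator on the maps from $M$ to the universal covering of $W$. The estimate \eqref{eq:reg} holds when this operator is elliptic and its kernel consists of constants. This is the regularity condition of \cite{GH2,Sa}, and it is satisfied in all cases considered in \cite{HNS,GH1}.
\end{Example}

\begin{Example}[Changing one of the forms]
\label{ex:kahler}
Let $M=\T^r$ with $r\geq2$. As in \cite{GH1}, let $\omega_l=\langle J_l\cdot,\cdot\rangle$, where $J_1,\ldots,J_r$ are parallel, orthogonal, anti-commuting complex structures on a flat manifold $W$. Let $\omega_1'$ be \emph{any} closed form such that $\omega_1'(X,J_1X)>0$ for $X\neq0$. Then $\omega'=(\omega_1',\omega_2,\ldots,\omega_r)$ is admissible.

Indeed, $J_jJ_l$ is skew-symmetric for $j\neq l$. Thus, for null-homotopic $f$, the fields $J_l\partial_lf$ are mutually $L^2$-orthogonal. It follows that $\|\ds_\omega f\|=\|df\|$ and
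$$
\langle\ds_{\omega'}f,J_1\partial_1f\rangle_{L^2}=\int_M\omega_1'(\partial_1f,J_1\partial_1f)\mu .
$$
Hence $\|\partial_1f\|\leq C\|\ds_{\omega'}f\|$. Since $|\ds_{\omega'}f-\ds_\omega f|\leq C|\partial_1f|$, the pencil $\omega'$ is regular. The same is true along the segment from $\omega'$ to $\omega$.

These pencils can be arbitrarily far from flat ones. The ratio of the volume forms of $\omega_1'$ and $\omega_2$ would be constant for a flat pencil, while by Yau's theorem it can be, up to a constant factor, any positive function.
\end{Example}

\begin{Example}[Tamed pencils]
\label{ex:tamed}
Let $M=\T^r$. In the spirit of \cite{DS}, call $\omega$ \emph{tamed} if there are closed two-forms $\beta_{jl}$ on $W$ such that $\sum_{j<l}\beta_{jl}(X_j,X_l)>0$ for every non-zero tuple $(X_1,\ldots,X_r)$ with $\sum i_{X_l}\omega_l=0$. By compactness, there are then constants $C$ and $C'$ such that
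$$
\sum_l|X_l|^2\leq C\sum_{j<l}\beta_{jl}(X_j,X_l)+C'\Big|\sum_l i_{X_l}\omega_l\Big|^2
$$
for all tuples. Set $X_l=\partial_lf$ and integrate. The terms with $\beta_{jl}$ drop out when $f$ is null-homotopic. Thus a tamed pencil is regular.
\end{Example}

If $\omega$ is admissible, then $W=V/\Gamma$, where $\Gamma$ is a group of isometries of a Euclidean space $V$. A \emph{weak solution} is a map $f\in H^1(M,V)$ satisfying the lift of \eqref{eq:main} almost everywhere. Weak solutions are counted modulo $\Gamma$, so the smooth ones are exactly the null-homotopic solutions of \eqref{eq:main}. We call $H$ \emph{non-degenerate} if every weak solution is smooth and the linearization of \eqref{eq:main} at it has zero kernel. Let $\SB(W)$ be the maximum of $\sum_j\dim\HH_j(W;\F)$ over all fields $\F$. Our main result is

\begin{Theorem}
\label{thm:main}
Let $\omega$ be an admissible pencil on $W$ and let $H$ be any Hamiltonian.
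\begin{enumerate}
\item[(i)] Equation \eqref{eq:main} has at least $\dim W+1$ weak solutions.
\item[(ii)] If $H$ is non-degenerate, it has at least $\SB(W)$ solutions.
\item[(iii)] If $m\leq2$, every weak solution is smooth. If $m\geq 3$, every weak solution is smooth outside a closed set of zero $(m-2)$-dimensional Hausdorff measure.
\end{enumerate}
\end{Theorem}

For a flat pencil, weak solutions are smooth by linear elliptic regularity. Since the cup-length $\CL(W)$ is at most $\dim W$, the theorem contains the bounds $\CL(W)+1$ and $\SB(W)$ of \cite{GH1,GH2}. For one-dimensional time, the passage from the cup-length to the dimension on aspherical manifolds is due to Rudyak and Oprea, \cite{RO}.

On the four-torus, the deformation required in the theorem is supplied by the recent solution of Donaldson's conjecture, \cite[Theorem 1.1]{Op}. It asserts that a hypersymplectic structure on a closed four-manifold, i.e., a symplectic pencil with $r=3$, can be deformed through such structures to one that is parallel for a hyperk\"ahler metric. The next statement is the only one that depends on that preprint.

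\begin{Corollary}
\label{cor:T4}
Let $(\omega_1,\omega_2,\omega_3)$ be any hypersymplectic structure on $W=\T^4$, and let $M=\T^2$ and $\omega=(\omega_1,\omega_2)$. Then \eqref{eq:main} has at least five smooth null-homotopic solutions for every $H$, and at least sixteen if they are all non-degenerate.
\end{Corollary}

\begin{proof}
Suppose that $i_X\omega_1+i_Y\omega_2=0$ with $(X,Y)\neq0$. Then $X$ and $Y$ are linearly independent, and $\omega_1(X,Y)=\omega_2(X,Y)=0$. The three independent covectors $i_X\omega_l$ cannot all vanish on a plane in a four-dimensional space, so $\omega_3(X,Y)\neq0$. The set of such pairs is connected, and hence $\omega$ is tamed by $\omega_3$ or $-\omega_3$. This applies along the entire deformation from \cite{Op}. Its end point is flat, because a Ricci-flat metric on $\T^4$ is flat. Thus $\omega$ is admissible.
\end{proof}

In dimensions $m\geq3$, singular solutions cannot be left out of Theorem \ref{thm:main}.

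\begin{Theorem}
\label{thm:sing}
For $M=\T^r$ with any $r\geq3$, there exist a torus $W$, an admissible symplectic pencil on $W$ and a Hamiltonian such that \eqref{eq:main} has exactly $2^{\dim W}$ weak solutions, each of them discontinuous along a subtorus of codimension three. In particular, there is no smooth null-homotopic solution.
\end{Theorem}

\begin{Remark}
\label{rmk:sharp}
The bound (i) is attained for every admissible pencil. Let $h$ be a function on $W$ with at most $\dim W+1$ critical points, \cite{Ta}, and let $H=\eps h$. A weak solution $f$ has $\|df\|\leq C\eps$. If the coefficients of $\ds_\omega f$ are frozen at the mean value of $f$, its integral vanishes. Hence $\eps|\int\nabla h(f)\mu|\leq C\|df\|^2$, and the Poincar\'e inequality gives
$$
c\|df\|\leq\eps\|\nabla h(f)\|\leq C\|df\|^2+C\eps\|df\|\leq C'\eps\|df\|.
$$
For small $\eps>0$, the solutions are therefore just the critical points of $h$.
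\end{Remark}

\begin{Remark}
We do not know whether every regular pencil on a torus is admissible, or whether (i) and (ii) hold for all such pencils. The method also requires $W$ to be diffeomorphic to a flat manifold, and it says nothing about, e.g., K3 surfaces.
\end{Remark}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

We first derive local consequences of \eqref{eq:reg}. Then we construct the generating functions, count their critical points, and finally prove (iii). The central step is Lemma \ref{lem:step}. Its compactness argument resembles the one used for Galerkin approximations of operators of monotone type; see \cite{Br}.

\subsection{Consequences of regularity}
\label{sec:prelim}
Fix a flat pencil in the component of $\omega$, and use its flat metric on $W=V/\Gamma$. Everything is lifted to $V$, and $\bar f$ denotes the mean value of $f\colon M\to V$. For any pencil $\eta$, we write
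$$
\ds_\eta f=a_\eta(f)\,df ,
$$
where $a_\eta(x)=a_\eta(t,x)\colon T_t^*M\otimes V\to V$ is linear in $\eta$ and bounded together with all its derivatives.

The following fact will be used repeatedly. If matrix-valued functions $A_i$ are uniformly bounded and converge to $A$ in measure, and $w_i\to w$ weakly (respectively, strongly) in $L^2$, then $A_iw_i\to Aw$ weakly (respectively, strongly). In particular, $\ds_\eta\colon H^1\to L^2$ is continuous and weakly sequentially continuous, and \eqref{eq:reg} extends to $H^1$. Furthermore, the formula
$$
\A_\eta(f)=\int_0^1\big\langle\ds_\eta\big(\bar f+s(f-\bar f)\big),f-\bar f\big\rangle_{L^2}\,ds
$$
extends the action to a weakly sequentially continuous function on $H^1$.

In the next two lemmas, $a=a_\eta$ for a pencil $\eta$ satisfying \eqref{eq:reg} with constant $c$.

\begin{Lemma}
\label{lem:local}
We have $|a(t,x)(\xi\otimes X)|\geq c|\xi||X|$, i.e., $\ds_\eta$ is uniformly elliptic. Moreover, let $B'\subset B$ be open subsets of $M$, and let $\chi\colon M\to[0,1]$ be a Lipschitz function equal to $1$ on $B'$ and to $0$ outside $B$. Then, for all $x\in V$ and $w\in H^1$,
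\begin{equation}
\label{eq:local}
c^2\int_{B'}|dw|^2\leq\int_{B'}|a(x+w)\,dw|^2+C\int_{B\setminus B'}\big(|dw|^2+|d\chi|^2|w|^2\big),
\end{equation}
where $C$ depends only on $\sup|a|$.
\end{Lemma}

\begin{proof}
Applying \eqref{eq:reg} to $x+\eps w$ and letting $\eps\to0$, we get $c\|dw\|\leq\|a(x)dw\|$. Ellipticity follows by taking $w=\phi\sin(s\psi)X$, where $d\psi(t)=\xi$ and $\phi$ is supported near $t$, and letting $s\to\infty$. To obtain \eqref{eq:local}, apply \eqref{eq:reg} to $x+\chi w$.
\end{proof}

The second lemma says that the part of a sequence that is lost in the weak limit satisfies \eqref{eq:reg} on its own. The localization in the proof is borrowed from the theory of quasiconvex integrals; cf.\ \cite{AcF}.

\begin{Lemma}
\label{lem:high}
Let $f_i=g_i+\lambda_iu_i$, where the maps $g_i$ converge uniformly to a continuous map $g$, the numbers $\lambda_i>0$ converge to $\lambda\in[0,\infty)$, and $u_i\wto u$ in $H^1$. Then
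$$
\|a(f_i)\,d(u_i-u)\|\geq c\|d(u_i-u)\|-o(1).
$$
\end{Lemma}

\begin{proof}
Passing to a subsequence, we may assume that the left hand side converges to a number $L$ and that the measures $|d(u_i-u)|^2\mu$ converge weakly to a measure $\nu$. We need to show that $c^2\nu(M)\leq L^2$.

Cover $M$, up to a $\nu$-null set, by finitely many disjoint open sets, each relatively compact in a chart. Fix $\theta,\eps\in(0,1/2)$; the constants below do not depend on them. Choose a smooth map $\tilde u$ with $\|d(u-\tilde u)\|\leq\eps$, and set $y=g+\lambda\tilde u$.

In each of our open sets, take the open cubes $Q$ of a grid of mesh $\ell$ that are contained in this set. Let $Q'$ be the open cube concentric with $Q$ of side $(1-\theta)\ell$, and let $O=\bigcup Q'$. For small $\ell$, the map $y$ oscillates by less than $\eps/2$ on every $Q$. Averaging over the translations of the grids, we can also ensure that $\nu(M\setminus O)\leq C\theta$.

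Let $t_Q$ be the center of $Q$ and $z_Q$ the mean value of $u-\tilde u$ over $Q$. Put
$$
w_i=u_i-\tilde u-z_Q,\qquad x_i=y(t_Q)+\lambda_iz_Q .
$$
Then $|f_i-(x_i+\lambda_iw_i)|\leq\eps$ on $Q$ for large $i$, and $dw_i=d(u_i-\tilde u)$. Apply \eqref{eq:local} to $x_i$ and $\lambda_iw_i$ on $Q'\subset Q$, with $|d\chi|\leq C/\theta\ell$. Dividing by $\lambda_i^2$ and summing over the cubes, we obtain
\begin{multline*}
c^2\int_O|d(u_i-\tilde u)|^2\leq\|a(f_i)\,d(u_i-\tilde u)\|^2+C\eps\\
+C\int_{M\setminus O}|d(u_i-\tilde u)|^2+\frac{C}{\theta^2\ell^2}\sum_Q\int_Q|w_i|^2 .
\end{multline*}
Replacing $d(u_i-\tilde u)$ by $d(u_i-u)$ costs at most $C\eps$. Since $u_i\to u$ in $L^2$, the Poincar\'e inequality shows that the limit of the last sum is at most $C\ell^2\eps^2$. As $O$ is open, we conclude that
$$
c^2\nu(M)\leq L^2+C(\eps+\theta+\eps^2/\theta^2).
$$
Now let $\eps\to0$ and then $\theta\to0$.
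\end{proof}

\subsection{Deforming the pencil with the frequency}
\label{sec:deform}
Denote by $D$ the operator of the flat pencil. It is linear, self-adjoint and elliptic, and its kernel is the space $V$ of constants. Scale the metric on $M$, keeping $\mu$, so that $\|Df\|\leq\|df\|$. We equip $H^1$ with the Hilbert norm
$$
\|u\|_1^2=|\bar u|^2+\|Du\|^2 .
$$
For a positive integer $N$, let $\Pi_N$ be the spectral projection of $D$ for the interval $[-N,N]$. It has finite rank, commutes with $\Gamma$, and is orthogonal in $L^2$ and in $H^1$. As $N\to\infty$, it converges strongly to the identity in every Sobolev space $H^s$.

Join $\omega$ to the flat pencil by a polygonal path of regular pencils. All of them satisfy \eqref{eq:reg} with a common constant $c\leq1$. Subdivide the path into segments with end points $\omega=\omega^0,\omega^1,\ldots,\omega^n$. Let $\ds_j$, $a_j$ and $\A_j$ be the operator, the coefficient and the action of the pencil $\omega^{j-1}-\omega^j$. We take the subdivision so fine that $|a_j|\leq c^2/2$. Then
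\begin{equation}
\label{eq:small}
\|a_j(\phi)\,dw\|\leq\frac c2\|Dw\|
\end{equation}
for all $w\in H^1$ and all measurable $\phi\colon M\to V$.

Let $\Sigma\subset[0,1]^n$ be the set of vectors of the form $\sigma=(0,\ldots,0,s,1,\ldots,1)$. Given $N_1<\ldots<N_n$, put $P_j=\Pi_{N_j}$ and
$$
T_k^\sigma=D+\sum_{j>k}\sigma_j\ds_j+\sum_{j\leq k}\sigma_j\,P_j\circ\ds_j\circ P_j,
\qquad \sigma\in\Sigma,\quad 0\leq k\leq n.
$$
Note that $D+\sum_{j>k}\sigma_j\ds_j$ is the operator of a pencil on our path. For $\sigma=\mathbf 1=(1,\ldots,1)$ we omit the superscript. Thus $T_0=\ds_\omega$, while $T_n-D$ involves only finitely many modes.

We will estimate the difference quotients
$$
\delta T(g,\lambda,u)=\lambda^{-1}\big(T(g+\lambda u)-T(g)\big),
$$
where $g$ is smooth, $\lambda>0$ and $u\in H^1$. For $T=\ds_\eta$ we have
\begin{equation}
\label{eq:quot}
\delta\ds_\eta(g,\lambda,u)=a_\eta(g+\lambda u)\,du+\int_0^1\big(\partial_xa_\eta(g+s\lambda u)\,u\big)\,dg\;ds .
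\end{equation}
The quotient for $T=\nabla H$ has the same form as the second term. For all our operators, therefore, $\delta T$ extends continuously to $\lambda=0$, where it is the linearization of $T$ at $g$. Furthermore, suppose that $g_i\to g$ in $C^\infty$, $\lambda_i\to\lambda<\infty$ and $u_i\wto u$ in $H^1$. Then \eqref{eq:quot} gives
\begin{equation}
\label{eq:split}
\delta\ds_\eta(g_i,\lambda_i,u_i)=\delta\ds_\eta(g,\lambda,u)+a_\eta(g_i+\lambda_iu_i)\,d(u_i-u)+o(1)
\end{equation}
in $L^2$, and the middle term on the right converges weakly to zero.

Fix a compact set $\Sigma'\subset\Sigma$, a compact set $G\subset C^\infty(M,V)$, a closed subspace $Y\subset H^1$, a number $R>0$ and a Hamiltonian $K$. For these data, consider the estimate
\begin{equation}
\tag{$\mathrm E_{k,\alpha}$}
\|\delta(T^\sigma_k-\nabla K)(g,\lambda,u)\|\geq\alpha\|u\|_1 ,
\end{equation}
required for all $\sigma\in\Sigma'$, $g\in G$, $u\in Y$ and $\lambda>0$ with $\lambda\|u\|\leq R$. By continuity, it then also holds for $\lambda=0$.

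\begin{Lemma}
\label{lem:step}
Let $0<\alpha'<\alpha\leq c/2$. Assume that $N_1,\ldots,N_{k-1}$ are fixed and that $(\mathrm E_{k-1,\alpha})$ holds. Then $(\mathrm E_{k,\alpha'})$ holds for all sufficiently large $N_k$.
\end{Lemma}

\begin{proof}
Assume the contrary. Then, along a sequence $N_k\to\infty$ indexed by $i$, the estimate fails for some $\sigma^i$, $g_i$, $\lambda_i$ and $u_i$ with $\|u_i\|_1=1$. We may assume that $\sigma^i\to\sigma$, $g_i\to g$, $\lambda_i\to\lambda\in[0,\infty]$ and $u_i\wto u$. By \eqref{eq:quot}, the quotients of the individual terms of $T_k^\sigma$ are bounded in $L^2$. Hence we may replace $\sigma^i$ by $\sigma$, and
$$
Z_i:=\delta(T_k^\sigma-\nabla K)(g_i,\lambda_i,u_i)\quad\text{satisfies}\quad\limsup\|Z_i\|\leq\alpha' .
$$
Let $\eta$ be the pencil on the path with $\ds_\eta=D+\sum_{j>k}\sigma_j\ds_j$.

Suppose first that $\lambda=\infty$. Then $\|u_i\|\leq R/\lambda_i\to0$, and so $\|Du_i\|\to1$. The contributions to $Z_i$ of $\nabla K$ and of the terms with $j<k$ tend to zero, since the projections in these terms are fixed and have finite rank. By \eqref{eq:small} and \eqref{eq:quot}, the term with $j=k$ contributes at most $c/2+o(1)$ in norm. By \eqref{eq:reg} applied to $g_i+\lambda_iu_i$, the contribution of $\ds_\eta$ has norm at least $c-o(1)$. Thus $\liminf\|Z_i\|\geq c/2>\alpha'$, a contradiction.

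Suppose now that $\lambda<\infty$. The contributions of $\nabla K$ and of the terms with $j<k$ converge strongly to their values at $(g,\lambda,u)$. To $\ds_\eta$ we apply \eqref{eq:split}. We can also apply it to $\ds_k$ and the sequences $P_kg_i\to g$ and $P_ku_i\wto u$. The result is
$$
Z_i=\delta(T^\sigma_{k-1}-\nabla K)(g,\lambda,u)+z_i+o(1),
$$
where, with $f_i=g_i+\lambda_iu_i$,
$$
z_i=a_\eta(f_i)\,d(u_i-u)+\sigma_kP_k\big(a_k(P_kf_i)\,d(P_ku_i-u)\big)\wto0 .
$$
We have $\|D(P_ku_i-u)\|\leq\|u_i-u\|_1+o(1)$ and $\|d(u_i-u)\|\geq\|u_i-u\|_1-o(1)$. Therefore Lemma \ref{lem:high} and \eqref{eq:small} give
$$
\|z_i\|\geq(c-c/2)\|u_i-u\|_1-o(1).
$$
Since $z_i\wto0$, the cross term in $\|Z_i\|^2$ tends to zero. Using $(\mathrm E_{k-1,\alpha})$ at $(g,\lambda,u)$, we arrive at
$$
\|Z_i\|^2\geq\alpha^2\|u\|_1^2+\alpha^2\|u_i-u\|_1^2-o(1)=\alpha^2-o(1).
$$
This is again a contradiction.
\end{proof}

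We say that a statement holds for \emph{rapidly increasing} frequencies if it holds whenever each $N_k$ exceeds a threshold depending on $N_1,\ldots,N_{k-1}$. Finitely many such requirements can be met at once, with $N_1$ as large as we wish. Applying Lemma \ref{lem:step} $n$ times, we see that for $\alpha\leq c/2$,
\begin{equation}
\label{eq:transfer}
(\mathrm E_{0,\alpha})\ \text{ implies }\ (\mathrm E_{n,\alpha/2})\ \text{ for rapidly increasing frequencies.}
\end{equation}

For the first application, take $K=0$ and $\Sigma'=\Sigma$. Let $Y$ be the space of maps with zero mean, and let $G\subset V$ be a compact set of constants projecting onto $W$. Then $(\mathrm E_{0,c/2})$ follows from \eqref{eq:reg}. The operators $T^\sigma_n$ are $\Gamma$-equivariant and vanish on constants. Hence, for any given $R$ and for rapidly increasing frequencies,
\begin{equation}
\label{eq:coercive}
\|T_n^\sigma f\|\geq\frac c4\|Df\|\quad\text{whenever $\sigma\in\Sigma$ and $\|f-\bar f\|\leq R$.}
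\end{equation}

\subsection{Generating functions}
\label{sec:gf}
Let $E$ be the image of $P_n$, with the $L^2$-metric. The quotient $\X=E/\Gamma$ is a finite-dimensional vector bundle over $W$. Its projection $\pi(f)=\bar f$ is $1$-Lipschitz, and $\Phi_0(f)=\frac12\langle Df,f\rangle_{L^2}$ is a fiberwise non-degenerate quadratic form on $\X$.

Set $\rho(f)=\langle|D|f,f\rangle_{L^2}$, and let $\gamma$ be the least positive eigenvalue of $|D|$. Then
$$
\gamma\|f-\bar f\|^2\leq\rho(f)\leq\|Df\|^2/\gamma,\qquad\|\nabla\rho(f)\|=2\|Df\| .
$$
The path $f_s=e^{-s|D|}f$ joins $f\in E$ to a constant. By \eqref{eq:small},
\begin{equation}
\label{eq:isop}
|\A_j(f)|\leq\frac c2\int_0^\infty\|Df_s\|^2\,ds=\frac c4\rho(f).
\end{equation}

The following choices are made before the frequencies are fixed. Let
$$
R_0=\frac8c\big(\|\nabla H\|_{L^\infty}+1\big),\qquad
\rho_1>\max\Big\{\frac{R_0^2}{\gamma},\,\frac4c\|H\|_{L^\infty}\Big\}.
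$$
Choose $\rho_1<\rho_2<\ldots<\rho_{n+1}$ and smooth functions $\chi_j\colon[0,\infty)\to[0,1]$ such that $\chi_j(s)=1$ for $s\leq\rho_j$, $\chi_j(s)=0$ for $s\geq\rho_{j+1}$, and $s|\chi_j'(s)|\leq1/8$. Now take any frequencies for which \eqref{eq:coercive} holds with $R^2=\rho_{n+1}/\gamma$, and define
$$
\Phi(f)=\Phi_0(f)+\sum_{j=1}^n\chi_j(\rho(f))\,\A_j(P_jf)-\chi_n(\rho(f))\int_MH(f)\mu .
$$
This is a smooth function on $\X$, equal to $\Phi_0$ outside a compact set.

\begin{Lemma}
\label{lem:PS}
We have $\|\nabla\Phi(f)\|\geq\frac c8\|Df\|-\|\nabla H\|_{L^\infty}$ on $E$. Furthermore, let $\Phi_i$ be a sequence of such functions with $N_1\to\infty$, and assume that $\|\nabla\Phi_i(f_i)\|\to0$. Then, modulo $\Gamma$ and along a subsequence, $f_i$ converges in $L^2$ to a weak solution $f$, and $\Phi_i(f_i)\to\A_{\omega,H}(f)$.
\end{Lemma}

\begin{proof}
If $\rho(f)\geq\rho_{n+1}$, then $\nabla\Phi(f)=Df$ and the estimate is clear. Otherwise $\|f-\bar f\|\leq R$. The vector $\sigma$ with $\sigma_j=\chi_j(\rho(f))$ lies in $\Sigma$, and
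$$
\nabla\Phi(f)=T_n^\sigma f-\sigma_nP_n\nabla H(f)+\Big(\sum_j\chi_j'(\rho)\A_j(P_jf)-\chi_n'(\rho)\int_MH(f)\mu\Big)\nabla\rho .
$$
At most one of the numbers $\chi_j'(\rho)$ is non-zero. By \eqref{eq:isop} and the choice of $\rho_1$, the last term has norm at most $(c/16+c/16)\|Df\|$. The estimate now follows from \eqref{eq:coercive}.

In particular, $\|\nabla\Phi(f)\|\leq1$ forces $\|Df\|\leq R_0$, and hence $\rho(f)<\rho_1$. In that region all cut-off functions are equal to one, so
\begin{equation}
\label{eq:grad}
\nabla\Phi=T_n-P_n\nabla H\quad\text{on }\{\rho<\rho_1\}.
\end{equation}
For the sequence $f_i$, we may therefore assume that $f_i\wto f$ in $H^1$. Then also $P_jf_i\wto f$ for every $j$. By weak continuity, $\nabla\Phi_i(f_i)\wto\ds_\omega f-\nabla H(f)$ and $\Phi_i(f_i)\to\A_{\omega,H}(f)$.
\end{proof}

Write $\X^s=\{\Phi<s\}$, and let $\X^-$ be this set for a sufficiently negative $s$. Up to homotopy, $(\X,\X^-)$ is the Thom pair of the negative bundle of $\Phi_0$. Let $\mathfrak o$ be the orientation system of that bundle and $\tau$ its Thom class. For every local system $\mathcal L$ on $W$, multiplication by $\tau$ is an isomorphism
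\begin{equation}
\label{eq:thom}
\HH^*(W;\mathcal L)\cong\HH^{*+\deg\tau}(\X,\X^-;\mathcal L\otimes\mathfrak o).
\end{equation}

\subsection{The degenerate case}
Assume that there are only finitely many weak solutions, and let $s_1<\ldots<s_k$ be the values of the action on them. We will prove that $k>\dim W$.

Let $U_\delta\subset W$ be the $\delta$-neighborhood of the set of mean values of the solutions. Fix $\delta$ so that $U_{2\delta}$ is a disjoint union of balls. Take a sequence $\Phi_i$ as in Lemma \ref{lem:PS}. By that lemma, there is $\kappa>0$ such that $\|\nabla\Phi_i\|\geq\kappa$ outside $\pi^{-1}(U_\delta)$ for all large $i$. Choose $0<\eps<\kappa\delta/2$ so that the intervals $[s_j-\eps,s_j+\eps]$ are disjoint. Using the lemma again, fix a large $i$ such that all critical values of $\Phi=\Phi_i$ lie in the interiors of these intervals.

The negative gradient flow of $\Phi$ is complete. We claim that in time $2\eps/\kappa^2$ it takes
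\begin{equation}
\label{eq:flow}
\X^{s_j+\eps}\quad\text{into}\quad\X^{s_j-\eps}\cup\pi^{-1}(U_{2\delta}).
\end{equation}
Indeed, if a trajectory ends outside $\X^{s_j-\eps}$, then $\Phi$ drops along it by less than $2\eps$. Hence the trajectory meets $\pi^{-1}(U_\delta)$. It cannot leave $\pi^{-1}(U_{2\delta})$ afterwards, for this would lower $\Phi$ by at least $\kappa\delta>2\eps$.

Let $I$ be the augmentation ideal of $\Z[\Gamma]$, and let $\bb\in\HH^1(W;I)$ be the Berstein class. By the universality theorem of \cite{DR}, every cohomology class of $\Gamma$ of degree $j$ is the image of $\bb^j$ under a homomorphism of coefficients. Since $W$ is a closed aspherical manifold, $\bb^j\neq0$ for $j\leq\dim W$.

We show by induction that $\tau\cup\pi^*\bb^j$ vanishes on $(\X^{s_j+\eps},\X^-)$. The function $\|\nabla\Phi\|$ is proper, so the homotopy type of $\X^s$ does not change between critical values. Hence, by the induction hypothesis (or trivially if $j=1$), the class $\tau\cup\pi^*\bb^{j-1}$ vanishes on $(\X^{s_j-\eps},\X^-)$. The class $\pi^*\bb$ vanishes on $\pi^{-1}(U_{2\delta})$. Their product thus vanishes on the union of these two open sets, relative to $\X^-$, and \eqref{eq:flow} completes the step.

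There are no critical values above $s_k+\eps$, so $\tau\cup\pi^*\bb^k=0$ on $(\X,\X^-)$. This is also true if $k=0$, when $\Phi$ has no critical points at all. By \eqref{eq:thom}, $\bb^k=0$. Hence $k>\dim W$, which proves (i).

\subsection{The non-degenerate case}
Let $H$ be non-degenerate. We may assume that there are finitely many solutions. Our goal is to turn $\Phi$ into a Morse function with exactly one critical point for each of them.

Fix a solution $f_*\colon M\to V$. Consider the estimates $(\mathrm E_{k,\alpha})$ for the data
$$
K=H,\quad\Sigma'=\{\mathbf 1\},\quad Y=H^1,\quad R=\eps,\quad G=\{f_*\}\cup\{\Pi_Nf_*\mid N\geq N_*\}.
$$
We claim that $(\mathrm E_{0,\alpha})$ holds when $\alpha$ and $\eps$ are small and $N_*$ is large. Otherwise, there are sequences $g_i\to f_*$, $\lambda_i>0$ and $u_i$ such that
$$
\|u_i\|_1=1,\qquad\lambda_i\|u_i\|\to0,\qquad\delta(\ds_\omega-\nabla H)(g_i,\lambda_i,u_i)\to0 .
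$$
As in the proof of Lemma \ref{lem:step}, the estimate \eqref{eq:reg} rules out $\lambda_i\to\infty$. So we may assume that $\lambda_i\to\lambda<\infty$ and $u_i\wto u$, with $\lambda u=0$. Let $L$ be the linearization of \eqref{eq:main} at $f_*$. By \eqref{eq:quot} and \eqref{eq:split},
$$
Lu+a_\omega(g_i+\lambda_iu_i)\,d(u_i-u)\to0\quad\text{in }L^2.
$$
The second term tends weakly to zero. Thus $Lu=0$, and so $u=0$ by elliptic regularity and non-degeneracy. Now Lemma \ref{lem:high} gives $\|u_i\|_1\to0$. This contradiction proves the claim.

We can use the same $\alpha\leq c/2$ and $\eps$ for all solutions, and assume that distinct solutions $M\to V$ are more than $4\eps$ apart in $L^2$. By \eqref{eq:transfer}, the estimate $(\mathrm E_{n,\alpha/2})$ holds for rapidly increasing frequencies. The chain rule shows that $\|D\,\delta(\nabla H)(g,\lambda,u)\|\leq C\|u\|_1$ for $g\in G$. Hence replacing $\nabla H$ by $P_n\nabla H$ changes the quotient by at most $C\|u\|_1/N_n$. We conclude that, for rapidly increasing frequencies and $g_*=P_nf_*$,
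\begin{equation}
\label{eq:unique}
\|\delta(T_n-P_n\nabla H)(g_*,\lambda,u)\|\geq\frac\alpha4\|u\|_1
\quad\text{if $\lambda\geq0$ and $\lambda\|u\|\leq\eps$.}
\end{equation}

Choose a sequence of frequencies with $N_1\to\infty$ satisfying both \eqref{eq:coercive} and \eqref{eq:unique}. By \eqref{eq:reg}, $\|Dg_*\|\leq\|df_*\|\leq R_0$. Thus \eqref{eq:grad} applies at $g_*$, and $e_*:=\nabla\Phi(g_*)$ tends to $\ds_\omega f_*-\nabla H(f_*)=0$ in $L^2$. Let $\psi$ be a smooth function equal to $1$ on $[0,\eps/2]$ and to $0$ on $[\eps,\infty)$. Set
$$
\tilde\Phi(f)=\Phi(f)-\sum_{f_*}\psi(\|f-g_*\|)\,\langle e_*,f-g_*\rangle_{L^2},
$$
where the sum is over all solutions $M\to V$. This function descends to $\X$ and is equal to $\Phi_0$ outside a compact set. Moreover, $\nabla\tilde\Phi-\nabla\Phi\to0$ uniformly.

By Lemma \ref{lem:PS}, far enough in the sequence every critical point $f$ of $\tilde\Phi$ satisfies $\rho(f)<\rho_1$ and $\|f-g_*\|<\eps/2$ for some $f_*$. In this region
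$$
\nabla\tilde\Phi(f)=\nabla\Phi(f)-\nabla\Phi(g_*)=\delta(T_n-P_n\nabla H)(g_*,1,f-g_*).
$$
By \eqref{eq:unique}, the critical points of $\tilde\Phi$ are exactly the points $g_*$. They are non-degenerate by the same estimate with $\lambda=0$. Now (ii) follows from \eqref{eq:thom} and the Morse inequalities with coefficients in $\F\otimes\mathfrak o$.

\subsection{Smoothness of solutions}
Given Lemma \ref{lem:local}, part (iii) is proved by the classical blow-up method of Giusti--Miranda and Morrey; see \cite[Chap.\ IV]{Gi}. Let $f$ be a weak solution. We work in a relatively compact part of a chart, with Euclidean balls $B_\varrho=B_\varrho(t)$.

Let $x\in V$ and $\varrho/2\leq s<s'\leq\varrho$, and set $\phi(s)=\int_{B_s}|df|^2$. Since $\ds_\omega f$ is bounded, \eqref{eq:local} with $w=f-x$ yields
$$
\phi(s)\leq C\big(\phi(s')-\phi(s)\big)+\frac{C}{(s'-s)^2}\int_{B_\varrho}|f-x|^2+C\varrho^m .
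$$
Add $C\phi(s)$ to both sides and divide by $C+1$. The coefficient of $\phi(s')$ becomes less than one, and the iteration lemma \cite[Chap.\ V, Lemma 3.1]{Gi} removes this term:
\begin{equation}
\label{eq:cacc}
\int_{B_{\varrho/2}}|df|^2\leq\frac C{\varrho^2}\int_{B_\varrho}|f-x|^2+C\varrho^m .
\end{equation}

Let $f_{t,\varrho}$ be the mean value of $f$ over $B_\varrho(t)$, and set
$$
e(t,\varrho)=\varrho^{-m}\int_{B_\varrho(t)}|f-f_{t,\varrho}|^2+\varrho .
$$
We claim that there are $\theta\in(0,1/4)$ and $\eps_0>0$ such that $e(t,\varrho)<\eps_0$ implies $e(t,\theta\varrho)\leq e(t,\varrho)/2$. Suppose that for a given $\theta$ this fails along a sequence with $\lambda_i^2:=e(t_i,\varrho_i)\to0$. Applying elements of $\Gamma$ and passing to a subsequence, we may assume that $t_i\to t$ and $f_{t_i,\varrho_i}\to x$. By \eqref{eq:cacc}, the maps
$$
u_i(y)=\lambda_i^{-1}\big(f(t_i+\varrho_iy)-f_{t_i,\varrho_i}\big)
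$$
are bounded in $H^1(B_{1/2})$. Since $\varrho_i/\lambda_i\leq\sqrt{\varrho_i}\to0$, a weak limit $u$ solves the constant coefficient elliptic system $a_\omega(t,x)\,du=0$, and $\int_{B_{1/2}}|u|^2\leq1$. Hence $|du|$ is bounded on $B_{1/4}$ by a constant depending only on the pencil and the chart. As $u_i\to u$ in $L^2$,
$$
\limsup e(t_i,\theta\varrho_i)/\lambda_i^2\leq C\theta^2+\theta .
$$
This is a contradiction once $\theta$ is small, and the claim follows.

If $e(t,\varrho)<\eps_0$, the same holds at all nearby points. Iterating the claim and using Campanato's criterion, we see that $f$ is H\"older continuous near $t$. There it solves a linear first order elliptic system with H\"older coefficients and right hand side. Hence it is smooth near $t$ by Schauder theory and bootstrapping.

By the Poincar\'e inequality, $f$ is thus smooth near every point $t$ where $\varrho^{2-m}\int_{B_\varrho(t)}|df|^2\to0$ as $\varrho\to0$. For $m\leq2$ this includes all points. For $m\geq3$ the remaining points form a set of zero $(m-2)$-dimensional Hausdorff measure, because $|df|^2$ is integrable; see \cite[Chap.\ IV, Theorem 2.2]{Gi}. Theorem \ref{thm:main} is proved.

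\section{Proof of Theorem \ref{thm:sing}}
\label{sec:sing}

We use a pencil for which one half of \eqref{eq:main} is a system of conservation laws. This system has a discontinuous solution, and a contraction estimate in $L^2$ excludes competitors. Building a smooth equation around an equivariant homogeneous map is a standard device in regularity theory; see \cite[Chap.\ II]{Gi} and \cite{SY}.

\subsection{The pencil}
Let $V_0$ be the orthogonal sum of three non-zero Clifford modules with generators $J_1,\ldots,J_r$, and now let $D=\sum J_l\partial_l$ act on maps $\T^r\to V_0$. Pick unit vectors $e_1,e_2,e_3$, one in each summand. The nine vectors $J_ie_j$ with $i,j\leq3$ are orthonormal. Identify $V_0$ with $\R^d$ by an orthonormal basis starting with $e_1,e_2,e_3$.

For $x\in S^2\subset\R^3$ and $l,i,j\leq3$, set
$$
\psi_{lij}(x)=\tfrac13x_l(x_ix_j-\delta_{ij})-\tfrac16(\delta_{li}x_j+\delta_{lj}x_i).
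$$
This tensor is $\mathrm O(3)$-equivariant. At $x=(1,0,0)$, three of its components are $-1/3$, four are $-1/6$, and the others vanish. The non-zero components of its derivative in the direction $(0,1,0)$ are $-2/3$, $-1/3$, and four equal to $\pm1/6$. Therefore
\begin{equation}
\label{eq:psi}
|\psi|^2=4/9\quad\text{and}\quad|d\psi(y)|^2=\tfrac23|y|^2\ \text{ for }y\in TS^2 .
\end{equation}
Write $t'=(t_1,t_2,t_3)$ and $x=t'/|t'|$. Then $\partial_ix_j=(\delta_{ij}-x_ix_j)/|t'|$, and $\sum_l\partial_l(x_l\phi(x))=2\phi(x)/|t'|$ for any function $\phi$ on $S^2$. It follows that
\begin{equation}
\label{eq:div}
\sum_{l\leq3}\partial_l\big(\psi_{lij}(x)\big)=-\partial_ix_j .
\end{equation}

Choose a smooth function $\zeta$ with compact support in $(0,3)$ such that $\zeta(1)=1$, $0\leq\zeta(s)\leq s$ and $|\zeta'|\leq6/5$. For $q\in V_0$ with $q'=(q_1,q_2,q_3)\in[-\pi,\pi]^3$, put
$$
\Psi_l(q)=\zeta(|q'|)\sum_{i,j\leq3}\psi_{lij}(q'/|q'|)\,J_ie_j\quad\text{for }l\leq3,
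$$
and $\Psi_l=0$ for $l>3$. Extend $\Psi=(\Psi_1,\ldots,\Psi_r)\colon V_0\to V_0^r$ to a $2\pi\Z^d$-periodic map. It is smooth and vanishes near the origin. Its radial and spherical derivatives are orthogonal, because $|\psi|$ is constant. Hence, by \eqref{eq:psi}, the operator norm of $d\Psi$ is at most
$$
\kappa:=\sqrt{2/3}<1 .
$$

Let $W=(V_0/4\pi\Z^d)^2$, with coordinates $(q,p)$. Set $F_l(q)=J_lq+\Psi_l(q)$ and
$$
\omega_l=\sum_kdF_{l,k}(q)\wedge dp_k ,
$$
where $F_{l,k}$ are the components of $F_l$. These forms are closed, and
$$
\ds_\omega(q,p)=\Big(Dp-\sum_ld\Psi_l(q)^\top\partial_lp,\ \ Dq+\sum_l\partial_l\big(\Psi_l(q)\big)\Big).
$$
Recall that $\|Dw\|=\|dw\|$. The first sum is bounded pointwise by $\kappa|dp|$. By the Fourier expansion, the second has $L^2$-norm at most $\|d(\Psi(q))\|\leq\kappa\|dq\|$. Thus the two components of $\ds_\omega(q,p)$ have norms at least $(1-\kappa)\|dp\|$ and $(1-\kappa)\|dq\|$, respectively. The same holds with $\Psi$ replaced by $s\Psi$ for $s\in[0,1]$, and $s=0$ gives a flat pencil. So $\omega$ is admissible. It is symplectic by the ellipticity in Lemma \ref{lem:local}.

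\subsection{The Hamiltonian}
Let $\eps>0$ be small and $\varrho=\eps^4$. Fix a smooth function $\zeta_0$ supported in $[0,1)$ and equal to $1$ near $0$. For $t'\in[-1/2,1/2]^3$, define
$$
q_*(t)=\zeta_0(|t'|/\varrho)\sum_{j\leq3}x_je_j,\qquad S=\sum_l\partial_l\big(F_l(q_*)\big).
$$
The map $q_*$ lies in $H^1(\T^r,V_0)$ and has an essential discontinuity along $\{t'=0\}$. By \eqref{eq:div}, $S$ vanishes near this subtorus, and hence $S$ is smooth. It has zero mean and is supported where $|t'|\leq\varrho$. Moreover, $|S|\leq C/\varrho$, and so
\begin{equation}
\label{eq:S}
\|S\|\leq C\eps^2\quad\text{and}\quad\big\||S|\,|w|\big\|\leq C\|w\|_{H^1}\ \text{ for all } w\in H^1.
\end{equation}
The second bound follows from $|S|\leq C/|t'|$ and Hardy's inequality in the three variables $t'$. Here and below, the constants are independent of $\eps$.

Let $h(y)=\sum_k\cos(y_k/2)$. Its critical set is $2\pi\Z^d$, and all critical points are non-degenerate. Fix a smooth function $b\geq0$ on $\T^r$ with integral one that vanishes for $|t'|\leq1/4$. We set
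$$
H(t,q,p)=\eps b(t)h(q)+\eps h(p)+\sum_kS_k(t)\sin p_k .
$$
Equation \eqref{eq:main} now reads
\begin{align}
Dp-\sum_ld\Psi_l(q)^\top\partial_lp&=\eps b\nabla h(q),\label{eq:p}\\
Dq+\sum_l\partial_l\big(\Psi_l(q)\big)&=\eps\nabla h(p)+S\cos p,\label{eq:q}
\end{align}
where the last product is taken componentwise. For $q_0,p_0\in2\pi\Z^d$, the map $(q_0+q_*,p_0)$ is a weak solution. This gives $2^{2d}=2^{\dim W}$ discontinuous solutions. It remains to show that there are no others when $\eps$ is small.

Let $(q,p)$ be weak solutions for a sequence $\eps\to0$. By regularity of the pencil and \eqref{eq:S}, $\|dq\|+\|dp\|=O(\eps)$. Modulo the lattice and along a subsequence, $(q,p)$ therefore converges in $H^1$ to a constant $(q_0,p_0)$. Integrate \eqref{eq:p} and \eqref{eq:q} over $\T^r$. Since $d\Psi_l(q_0)^\top\partial_lp$ and $S$ have zero mean, we get
\begin{equation}
\label{eq:means}
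\eps\Big|\int b\nabla h(q)\Big|\leq C\|q-q_0\|\|dp\|=o(1)\|dp\|,\qquad
\Big|\int\nabla h(p)\Big|\leq C\eps\|\cos p-1\| .
\end{equation}
In the limit, $\nabla h(q_0)=\nabla h(p_0)=0$, i.e., $q_0,p_0\in2\pi\Z^d$.

Put $u=q-q_0-q_*$ and $w=p-p_0$. Both tend to zero in $L^2$. Since $q_0$ and $p_0$ are non-degenerate critical points of $h$, and $q_*=0$ on the support of $b$,
\begin{equation}
\label{eq:pin}
|\bar u|\leq C\Big|\int b\nabla h(q)\Big|+C\|u-\bar u\|,\qquad
|\bar w|\leq C\Big|\int\nabla h(p)\Big|+C\|dw\| .
\end{equation}
Equation \eqref{eq:p} gives $\|dw\|\leq C\eps\|u\|$. Combining this with \eqref{eq:means} and \eqref{eq:pin}, we obtain
\begin{equation}
\label{eq:uw}
\|w\|_{H^1}\leq C\eps\|u\|,\qquad|\bar u|\leq o(1)\|u\|+C\|u-\bar u\| .
\end{equation}

Finally, subtract the definition of $S$ from \eqref{eq:q}. The result is $Du+\sum\partial_lY_l=Z$, where
$$
Y=\Psi(q_*+u)-\Psi(q_*),\qquad Z=\eps\nabla h(p_0+w)+S(\cos w-1).
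$$
Comparing the non-zero Fourier modes, we see that $\|u-\bar u\|\leq\|Y\|+\|Z\|$. By \eqref{eq:S} and \eqref{eq:uw}, $\|Z\|\leq C\eps\|u\|$. Since $\Psi$ vanishes near the origin, $\Psi(q_*+\bar u)-\Psi(q_*)$ is eventually supported where $|t'|\leq\varrho$. Hence
$$
\|Y\|\leq\kappa\|u-\bar u\|+o(1)|\bar u| .
$$
As $\kappa<1$, it follows that $\|u-\bar u\|\leq o(1)\|u\|$. By \eqref{eq:uw}, the same is true of $|\bar u|$. Thus $u=0$, and then $w=0$, far enough in the sequence. This completes the proof of Theorem \ref{thm:sing}.

\end{document}
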